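\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vecm}{\underline m}
\newcommand{\vep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Overdetermined systems of modular equations]{Overdetermined systems of modular equations and the Gross-Keating condition}
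\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a system of modular equations indexed by a bridgeless graph is solvable for almost all levels if it has at most one more equation than unknowns, and for almost no levels otherwise. In particular, three modular correspondences almost never intersect properly. We bound the number of triples to which the formula of Gross and Keating applies, and we determine the exact power of the logarithm in the proportion of $k$-tuples of modular correspondences with a common point, for every $k\ge4$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

{\bf Background.}
Let $\phi_m\in\ZZ[X,Y]$ be the modular polynomial whose zeros are the pairs of $j$-invariants of elliptic curves connected by an isogeny of degree $m$. Gross and Keating \cite{GK} computed the order of the ring
\[
\ZZ[X,Y]/(\phi_{m_1},\phi_{m_2},\phi_{m_3})
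\]
whenever it is finite. We call such a triple $(m_1,m_2,m_3)$ \textit{proper}. They showed that a triple is proper exactly when no positive definite integral binary quadratic form represents all of $m_1,m_2,m_3$.

Three plane curves have no reason to pass through one point, so one might expect most triples to be proper. However, Cho, Ikeda, Katsurada, Lee and Yamauchi \cite[Appendix A]{CIKLY}, using a criterion of G\"ortz \cite{Go}, found only 37 proper triples among the 4960 with $m_1\le m_2\le m_3\le30$. They also exhibited an infinite family of proper triples. Improper intersections correspond to the singular terms of the arithmetic Siegel-Weil formula, which were recently treated by Chen and Zhu \cite{CZ}. To our knowledge, their frequency has not been determined.
\\

{\bf Main results.}
Our main result is a zero-one law for systems of modular equations. Take a connected graph in which every edge lies on a cycle. Attach an unknown $X_v$ to each vertex and an equation $\phi_{m_e}(X_u,X_v)=0$ to each edge $e$ from $u$ to $v$, and let the levels $m_e$ run independently over $[1,M]$. As $M\to\infty$, the proportion of systems with a complex solution tends to
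\[
\begin{cases}
1&\text{if }\#\{\text{equations}\}\le\#\{\text{unknowns}\}+1,\\
0&\text{if }\#\{\text{equations}\}\ge\#\{\text{unknowns}\}+2
\end{cases}
\]
(cf. Theorems \ref{th.2.1} and \ref{th.3.1}). Thus counting dimensions gives the wrong threshold, by exactly one equation. For instance, the resultant of $\phi_m(X,X)$ and $\phi_{m'}(X,X)$ vanishes for almost all $(m,m')$.

For modular correspondences in the plane we prove more. For every $\alpha<1/5$, the number of proper triples in $[1,M]^3$ is
\[
O\bigl(M^3\exp(-(\log M)^{\alpha})\bigr)
\]
(cf. Theorem \ref{th.4.1}). For $k\ge4$, the proportion of $k$-tuples in $[1,M]^k$ for which $\phi_{m_1},\dots,\phi_{m_k}$ have a common zero is
\[
(\log M)^{-\delta_k+o(1)},\qquad \delta_k=k\bigl(1-2^{-(k-3)/(k-1)}\bigr)
\]
(cf. Theorem \ref{th.5.1}). As an application, we find the least rank of a positive definite form representing $k$ random integers (cf. Corollary \ref{cor.5.1}).

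These theorems concern the range of the Gross-Keating formula, and do not affect its local terms. We do not determine the order of magnitude of the number of proper triples; the family in \cite{CIKLY} gives only the lower bound $\gg M$. Graphs with bridges are not treated.

Our methods have the following sources. A triple is improper when the twisted Cayley cubic $m_1t_1^2+m_2t_2^2+m_3t_3^2-t_1t_2t_3=4m_1m_2m_3$ has an integral point on its bounded real part. So Theorem \ref{th.4.1} is related to the theorem of Ghosh and Sarnak \cite{GhS} on almost all Markoff surfaces. Its proof covers triples by congruence classes, in the spirit of Vaughan's work \cite{Va} on the Erd\H os-Straus equation. Sections 2 and 5 adapt the second moment method over prime discriminants which Green and Soundararajan \cite{GrS} used to represent a single integer by $x^2+dy^2$. The comparison of the class number with the number of ideals of given norm comes from Blomer and Granville \cite{BG}, and Lemma \ref{lem.5.2} is a variant of an argument of Erd\H os and R\'enyi \cite{ER}.
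\\

{\bf The structure of the paper.}
In Section 1, we translate modular equations into relations in class groups. In Sections 2 and 3, we prove the two halves of the zero-one law. In Section 4, we treat three modular correspondences, and in Section 5, four or more.

\bigskip

{\bf Notation.}
We put $\cL=\log M$. A property holds for \textit{almost all} tuples if its proportion in $[1,M]^n$ tends to $1$. A \textit{form} is a positive definite $\ZZ$-valued quadratic form. The irreducible factor of $\phi_m$ corresponding to cyclic isogenies is denoted by $\Phi_m$.

The letters $p,\ell$ denote primes. We write $\omega$ for the number of distinct prime factors and $\tau_J$ for the $J$-fold divisor function. An integer is \textit{$z$-rough} if it has no prime factor $\le z$.

For an imaginary quadratic field $K$ of discriminant $-D$, we write $\Cl$, $h$, $\chi_D$ and $\Nm$ for its class group, class number, quadratic character and ideal norm. Ideals are integral unless stated otherwise. Implied constants may depend on the graph and on $k,\alpha,\vep$.

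\section{Modular equations and ideal classes}

Let $\Gamma$ be a finite connected graph with vertex set $V$ and $n\ge1$ edges. Loops and multiple edges are allowed. We always assume that every edge lies on a cycle. We orient each edge $e$ from $o(e)$ to $t(e)$ (cycles need not follow the orientation), and put $\beta=n-\#V+1$.

\begin{definition}
A tuple $\vecm=(m_e)$ of positive integers is \textit{solvable} if there is $(j_v)\in\CC^V$ such that $\phi_{m_e}(j_{o(e)},j_{t(e)})=0$ for all $e$. We denote by $\pi_\Gamma(M)$ the proportion of solvable tuples in $[1,M]^n$. If $\Gamma$ consists of two vertices joined by $k$ edges, we write $\pi_k(M)$.
\end{definition}

We first recall the criterion of \cite{GK}.

\begin{proposition}\label{prop.1.1}
The polynomials $\phi_{m_1},\dots,\phi_{m_k}$ have a common zero in $\CC^2$ if and only if some binary form represents all the $m_i$. If it represents them primitively, then the $\Phi_{m_i}$ have a common zero.
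\end{proposition}
\begin{proof}
The homomorphisms between two complex elliptic curves form a lattice of rank at most $2$, on which the degree is a form. Conversely, given a form $ax^2+bxy+cy^2$, let $\tau$ be the root of $a\tau^2-b\tau+c$ in the upper half plane. The matrix $\left(\begin{smallmatrix}ax+by&-cy\\y&x\end{smallmatrix}\right)$ has determinant $ax^2+bxy+cy^2$, maps $\tau$ to $a\tau$, and is primitive if $(x,y)=1$. Hence $(j(\tau),j(a\tau))$ is the required zero.
\end{proof}

The ideals of norm $m$ in a class $C\in\Cl$ correspond, up to units, to the representations of $m$ by a reduced form $(a,b,c)$ of discriminant $-D$. This form is comparable with $ax^2+cy^2$, its successive minima are $a$ and $c$, and $3ac\le D\le4ac$. Hence
\begin{equation}\label{eq.count}
\#\{\fa\in C\mid \Nm\fa\le x\}\ll \frac{x}{\sqrt D}+\sqrt{\frac xa}.
\end{equation}
The right-hand side is $\ll x/\sqrt D$ if $x\ge c$, and in particular if $x\ge D$. We also use the bounds
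\begin{equation}\label{eq.h}
D^{1/2-\vep}\ll h\ll D^{1/2}\log D,
\end{equation}
the first of which is Siegel's theorem, and the fact that $h$ is odd when $D$ is prime.

\begin{definition}
A family $(\fa_e)$ of ideals of $K$, or the family of their classes, is \textit{balanced} if there are $C_v\in\Cl$ such that $[\fa_e]=C_{o(e)}C_{t(e)}^{-1}$ for all $e$.
\end{definition}

The balanced families of classes form a subgroup of $\Cl^n$ of index $h^\beta$.

\begin{lemma}\label{lem.1.1}
\begin{itemize}
\item[(1)] If $(\fa_e)$ is balanced, then $(\Nm\fa_e)$ is solvable.
\item[(2)] Suppose that $\vecm$ is solvable and $m_e=s_eb_e$, where every $b_e>1$ and $\prod b_e$ is squarefree and prime to $\prod s_e$. Then some $K$ has a balanced family with $\Nm\fa_e=c_eb_e$ and $c_e\mid s_e^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Take $\fb_v\in C_v$. The isogeny $\CC/\fb_{o(e)}\to\CC/\fb_{o(e)}\fa_e^{-1}\cong\CC/\fb_{t(e)}$ has degree $\Nm\fa_e$.

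(2) Composing isogenies and their duals around a cycle gives an endomorphism of non-square degree. So the elliptic curves of a solution are of the form $\CC/\Lambda_v$, with lattices $\Lambda_v$ in one imaginary quadratic field $K$. There are $\alpha_e\in K$ with $[\Lambda_{t(e)}:\alpha_e\Lambda_{o(e)}]=m_e$. Put
\[
\fb_v=\mathcal O_K\Lambda_v,\qquad i_v=[\fb_v:\Lambda_v],\qquad \fa_e=\alpha_e\fb_{o(e)}\fb_{t(e)}^{-1}.
\]
Then $(\fa_e)$ is a balanced family of integral ideals, and $\Nm\fa_e=m_ei_{t(e)}/i_{o(e)}$.

Since $m_e\Lambda_{t(e)}\subset\alpha_e\Lambda_{o(e)}$, we have $\Nm\fa_e\mid m_e^2$. Therefore $\ord_p\,i_v$ takes the same value at both ends of any edge whose level is prime to $p$. If $p\mid b_e$, this applies to all the other edges of a cycle through $e$. Hence $\ord_p\,i_{o(e)}=\ord_p\,i_{t(e)}$ and $\ord_p\Nm\fa_e=1$. This proves (2).
\end{proof}

\section{Systems with one extra equation}

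\begin{theorem}\label{th.2.1}
If $n\le\#V+1$, then $\pi_\Gamma(M)\to1$.
\end{theorem}

We prepare two lemmas. Fix $z\ge2$, and let $\langle\,\cdot\,\rangle$ be the average over the $z$-rough integers $b\le x$. For a prime $\ell\equiv3\bmod4$ and a class group character $\psi$ of $\QQ(\sqrt{-\ell})$, put $\lambda_\psi(b)=\sum_{\Nm\fa=b}\psi(\fa)$. This is real, and $\lambda_\psi=\lambda_{\psi^{-1}}$.

\begin{lemma}\label{lem.2.1}
There is an absolute constant $\delta\in(0,1)$ with the following properties. Let $\psi\ne1$ and $\psi'$ be characters belonging to primes $\ell,\ell'\le x^\delta$.
\begin{itemize}
\item[(1)] $\langle\lambda_\psi\lambda_{\psi'}\rangle\ll_z x^{-\delta}$, unless $\ell=\ell'$ and $\psi'=\psi^{\pm1}$.
\item[(2)] $\langle\lambda_\psi^2\rangle\ll_z 1+L(1,\chi_\ell)|L(1,\psi^2)|$.
\end{itemize}
Moreover, for every prime $\ell\equiv3\bmod4$ we have
\begin{itemize}
\item[(3)] $\sum_{\psi\ne1}|L(1,\psi)|^n\ll h$.
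\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho,\rho'$ be the two-dimensional Galois representations induced from $\psi,\psi'$. Since $h$ is odd, $\rho$ is irreducible. Comparing Euler factors, we have
\[
\sum_{b\ z\text{-rough}}\lambda_\psi(b)\lambda_{\psi'}(b)b^{-s}=G(s)L(s,\rho\otimes\rho'),
\]
where $G$ is holomorphic and $O_z(1)$ for $\mathrm{Re}\,s\ge3/4$.

If $\ell\ne\ell'$, then $L(s,\rho\otimes\rho')$ is a Hecke $L$-function of $\QQ(\sqrt{-\ell},\sqrt{-\ell'})$, and it is entire because $\rho\not\cong\rho'$. If $\ell=\ell'$, it equals $L(s,\psi\psi')L(s,\psi\psi'^{-1})$. This is entire unless $\psi'=\psi^{\pm1}$, in which case it is $\zeta(s)L(s,\chi_\ell)L(s,\psi^2)$. The conductor is at most $(\ell\ell')^2$. By Perron's formula and the convexity bound \cite[Chapter 5]{IK}, the sum of the coefficients up to $x$ equals $x$ times the residue at $1$, with error $O_z((\ell\ell')^{O(1)}x^{1-\delta'})$ for an absolute $\delta'>0$. This gives (1) and (2).

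By counting lattice points in an ellipse, each class contains $\pi y/\sqrt\ell+O(\sqrt y)$ ideals of norm at most $y$, for $y\ge1$ and $\ell>3$. Thus, for $\psi\ne1$, the value $L(1,\psi)$ differs by $O(1)$ from the real number $L_\psi=\sum_{\Nm\fa\le\ell^4}\psi(\fa)/\Nm\fa$. By orthogonality and the divisor bound,
\[
\sum_{\psi}L_\psi^{2n}\ll h\sum_{\fa\text{ principal},\ \Nm\fa\le\ell^{8n}}(\Nm\fa)^{\vep-1}.
\]
The ideals generated by rational integers contribute $O(1)$ to the last sum. The other principal ideals have norm at least $\ell/4$, and contribute $O(\ell^{8n\vep-1/2})$ by \eqref{eq.count}. This proves (3).
\end{proof}

Put $c=\delta/4$ and $P=8\prod_{p\le z}p$, and fix $A\ge2$. In the rest of this section, $\ell$ runs over the primes with
\[
\ell\equiv-1\bmod P,\qquad M^{c/A}<\ell\le M^c .
\]
Every $p\le z$ splits in $\QQ(\sqrt{-\ell})$. We put
\[
W=\sum_\ell\frac1\ell=\frac{\log A}{\varphi(P)}+o(1),\qquad \nu_\ell=\frac1{W\ell},\qquad \hat\nu(d)=\sum_\ell\nu_\ell\chi_\ell(d).
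\]

\begin{lemma}\label{lem.2.2}
For a fixed positive integer $J$ we have, with constants independent of $A$,
\[
\limsup_{M\to\infty}\sum_{\substack{1<d\le M^J\\ d\ z\text{-rough}}}\frac{\tau_J(d)|\hat\nu(d)|}{d}\ll_J z^{-1/2},
\qquad
\limsup_{M\to\infty}\sum_\ell\nu_\ell L(1,\chi_\ell)^J\ll_{J,z}1 .
\]
\end{lemma}
\begin{proof}
In terms tending to $0$, we let constants depend on $z,A,J$. Write $d=d_0y^2$ with $d_0$ squarefree. Only boundedly many $\ell$ divide $d$, so $\hat\nu(d)=\hat\nu(d_0)+O(M^{-c/A})$. The terms with $d_0=1$ contribute at most $\sum_{y>z}\tau_J(y^2)y^{-2}\ll_Jz^{-1/2}$. It remains to show that
\[
\sum_{1<d_0\le M^J}\tau_J(d_0)|\hat\nu(d_0)|/d_0\to0 .
\]

Up to a constant sign, $\ell\mapsto\chi_\ell(d_0)$ is the primitive character $(\frac{\cdot}{d_0})$, and $d_0$ is prime to $P$. For $d_0\le\cL^4$, the Siegel-Walfisz theorem gives $\hat\nu(d_0)\ll\cL^{-1}$, which suffices.

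For the remaining $d_0$, fix an integer $r\ge2JA/c$. Then $\hat\nu(d_0)^r=\pm\sum_u\gamma_u(\frac u{d_0})$, where $M^{2J}<u\le M^{cr}$ and $\gamma_u\ll1/u$. The large sieve \cite[Theorem 7.13]{IK} states that
\[
\sum_{q\le Q}\ \sum_{\chi\bmod q\text{ primitive}}\Bigl|\sum_{U<u\le2U}\gamma_u\chi(u)\Bigr|^2\ll(U+Q^2)\sum_{U<u\le2U}|\gamma_u|^2 .
\]
With $Q=M^J$, the right-hand side is $O(1)$ on each of $O(\cL)$ dyadic ranges. Hence $\sum_{d_0}|\hat\nu(d_0)|^{2r}\ll\cL^2$. By H\"older's inequality, the $d_0>\cL^4$ contribute $O(\cL^{1/r}(\cL^4)^{-1/(3r)})=o(1)$. This proves the first estimate.

The second follows from the first, on expanding the $J$-th power of
\[
L(1,\chi_\ell)\prod_{p\le z}\Bigl(1-\frac1p\Bigr)=\sum_{d\le M,\ d\ z\text{-rough}}\frac{\chi_\ell(d)}d+O\Bigl(\frac{P\ell}M\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th.2.1}]
By adding loops we may assume that $\beta=2$. Write $m_e=s_eb_e$, where $b_e$ is $z$-rough and $s_e$ has only prime factors $\le z$. Apart from an arbitrarily small proportion of tuples, $(s_e)$ lies in a finite set independent of $M$. We therefore fix $(s_e)$, and let $\langle\,\cdot\,\rangle$ be the average over independent $z$-rough $b_e\le M/s_e$.

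For each $\ell$, choose ideals $\fs_e$ of norm $s_e$. Let $N_\ell$ be the number of families $(\fa_e)$ such that $\Nm\fa_e=b_e$ and $(\fs_e\fa_e)$ is balanced. By Lemma \ref{lem.1.1} (1), $\vecm$ is solvable if some $N_\ell$ is positive.

Let $\Psi_\ell$ be the group of characters $\psi=(\psi_e)$ of $\Cl^n$ which are trivial on balanced families. It has order $h^2$. Since $e$ lies on a cycle, $\psi\mapsto\psi_e$ is surjective, with fibres of size $h$. We have
\[
\sum_\ell\nu_\ell h^2N_\ell=\sum_\ell\nu_\ell\sum_{\psi\in\Psi_\ell}\prod_e\psi_e(\fs_e)\lambda_{\psi_e}(b_e)=S+R,
\]
where $S$ is the contribution of $\psi=1$.

(1) We have $S=\sum_{d_e\mid b_e}\hat\nu(\prod_ed_e)$ and $\hat\nu(1)=1$. The proportion of $b_e$ divisible by $d_e$ is $O((\log z)/d_e)$. Hence, by Lemma \ref{lem.2.2},
\[
\limsup\,\langle|S-1|\rangle\ll(\log z)^nz^{-1/2}.
\]

(2) Expand $\langle|R|^2\rangle$ as a sum over $(\ell,\psi)$ and $(\ell',\psi')$. Each term has absolute value $\nu_\ell\nu_{\ell'}\prod_e|\langle\lambda_{\psi_e}\lambda_{\psi'_e}\rangle|$, and each factor of the product is $O_z(\cL^3)$. Unless $\ell=\ell'$ and $\psi'_e=\psi_e^{\pm1}$ for all $e$, one factor is $O(M^{-\delta})$ by Lemma \ref{lem.2.1} (1). Such terms contribute $O(M^{3c-\delta})$ in total. Therefore
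\[
\langle|R|^2\rangle\le2^n\sum_\ell\nu_\ell^2\sum_{\psi\in\Psi_\ell}\prod_e\langle\lambda_{\psi_e}^2\rangle+o(1).
\]
At most $nh$ characters $\psi$ have a trivial component. They contribute $o(1)$, since $\ell>M^{c/A}$. For the others we use $\prod_ey_e\le\sum_ey_e^n$ for $y_e\ge0$, together with Lemma \ref{lem.2.1} (2), (3). As squaring permutes the non-trivial characters of $\Cl$, their part of the inner sum is
\[
\ll_z h^2(1+L(1,\chi_\ell))^n\ll\ell\,(1+L(1,\chi_\ell))^{n+2}.
\]
By Lemma \ref{lem.2.2}, we obtain $\limsup\,\langle|R|^2\rangle\ll_z1/\log A$.

If $\vecm$ is not solvable, then $|S-1|\ge1/2$ or $|R|\ge1/2$. The bounds in (1) and (2) do not depend on $(s_e)$, so
\[
\limsup\,(1-\pi_\Gamma(M))\le O\bigl((\log z)^nz^{-1/2}\bigr)+O_z(1/\log A).
\]
We let $A\to\infty$, and then $z\to\infty$.
\end{proof}

Taking one vertex with two loops, we obtain the following.

\begin{corollary}
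For almost all $(m,m')$, the polynomials $\phi_m(X,X)$ and $\phi_{m'}(X,X)$ have a common root.
\end{corollary}

\section{Systems with two or more extra equations}

\begin{theorem}\label{th.3.1}
If $n\ge\#V+2$, then $\pi_\Gamma(M)\to0$.
\end{theorem}

\begin{lemma}\label{lem.3.1}
Let $1\le N_1\le N_2\le N_3$. Consider the tuples $(K,u_1,u_2,u_3)$ such that $u_i\le N_i$, the product $u_1u_2$ is not a square, and $u_1,u_2,u_3$ are norms of ideals in one class of $K$. Their number is $O(N_1N_2N_3\log2N_2)$.
\end{lemma}
\begin{proof}
The vectors representing $u_1$ and $u_2$ are linearly independent. So the reduced form $(a,b,c)$ of the class satisfies $a\le N_1$ and $c\le N_2$. There are $O(a)$ values of $b$. By \eqref{eq.count}, the number in question is
\[
\ll\sum_{a\le N_1}\sum_{a\le c\le N_2}a\Bigl(\frac{N_1}{\sqrt{ac}}+\sqrt{\frac{N_1}a}\Bigr)\frac{N_2N_3}{ac}\ll N_1N_2N_3\log2N_2.\qedhere
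\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th.3.1}]
Write $m_e=s_eb_e$, where $s_e$ is the part of $m_e$ composed of the primes whose squares divide $\prod m_e$. The average of $\log\prod s_e$ is at most
\[
\sum_p\sum_{r\ge2}\tau_n(p^r)p^{-r}\log p^r<\infty .
\]
So it suffices to count the solvable tuples with $\prod s_e\le Z$, for fixed $Z$. We may also assume that every $b_e>1$.

Put $x=ZM$. Lemma \ref{lem.1.1} (2) attaches to $\vecm$ a tuple $(\Nm\fa_e)\in[1,x]^n$ coming from a balanced family, and no non-empty subproduct of this tuple is a square. Each such tuple arises from $O_Z(1)$ tuples $\vecm$. We count these tuples according to the size of $D$. Fix $D_0$.

(1) Suppose that $D\le D_0$. The norms of ideals of a fixed quadratic field have density zero, so we get $o(x^n)$ tuples.

(2) Suppose that $D_0<D\le\sqrt x$. Since $\beta\ge3$, by \eqref{eq.count} and \eqref{eq.h} the number of tuples is
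\[
\ll\sum_{D>D_0}h^{n-\beta}(x/\sqrt D)^n\ll x^nD_0^{-1/3}.
\]

(3) Suppose that $D>\sqrt x$. Delete an edge $e_0$. The remaining graph $\Gamma'$ is connected and has at least two independent cycles. So it contains either three edge-disjoint paths with the same ends, or two edge-disjoint cycles. Multiply the ideals along these, conjugating when an edge is traversed backwards, and in the second case add the unit ideal. In both cases we obtain three ideals in one class.

By Lemma \ref{lem.3.1} and the divisor bound, there are $O(x^{n-1+\vep})$ choices for $K$ together with the ideals on $\Gamma'$. They determine the class of $\fa_{e_0}$. By \eqref{eq.count}, this leaves $O(x^{3/4})$ choices for $\fa_{e_0}$, so we get $o(x^n)$ tuples.

Letting $D_0\to\infty$ completes the proof.
\end{proof}

\section{Three modular correspondences}

\begin{theorem}\label{th.4.1}
Let $0<\alpha<1/5$. For all but $O(M^3\exp(-\cL^\alpha))$ triples in $[1,M]^3$, some binary form primitively represents $m_1,m_2$ and $m_3$. Such a triple is not proper, and $\Phi_{m_1},\Phi_{m_2},\Phi_{m_3}$ have a common zero.
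\end{theorem}

Throughout this section, $\{i,j,l\}=\{1,2,3\}$. The proof starts from the linear relation among three vectors in a plane.

\begin{lemma}\label{lem.4.1}
Let $a_1,a_2,a_3$ be pairwise coprime positive integers. Suppose that the $a_i\sqrt{m_i}$ are the sides of a non-degenerate triangle, and that
\begin{equation}\label{eq.cong}
a_j^2m_j\equiv a_l^2m_l\pmod{a_i}\qquad(i=1,2,3).
\end{equation}
Then some binary form primitively represents $m_1,m_2$ and $m_3$.
\end{lemma}
\begin{proof}
Take vectors $v_i$ spanning the Euclidean plane with $|v_i|^2=m_i$ and $\sum a_iv_i=0$. They generate a lattice isomorphic to $\ZZ^3/\ZZ(a_1,a_2,a_3)$, in which $v_i$ is primitive because $(a_j,a_l)=1$. By \eqref{eq.cong},
\[
2\,v_j\cdot v_l=(a_i^2m_i-a_j^2m_j-a_l^2m_l)/(a_ja_l)
\]
is an integer. Hence the squared length is a form on this lattice.
\end{proof}

\begin{example}
For $\vecm=(17,12,2)$ we can take $(a_1,a_2,a_3)=(2,3,5)$. The resulting form is $2x^2+xy+2y^2$, which takes these values at $(3,-1)$, $(2,1)$ and $(0,1)$.
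\end{example}

The congruences \eqref{eq.cong} have density $1/(a_1a_2a_3)$, and the sum of these densities over $a_1\asymp a_2\asymp a_3$ diverges. We shall select a subfamily which is almost independent. Let $M$ be large, and put
\[
T=[\cL^\alpha],\qquad z=\exp(T\log^2T),\qquad N=\exp(T^4\log^7T),\qquad \eta=z^{-1/13}.
\]
We note that $N^T=M^{o(1)}$, and that $z$ exceeds every fixed power of $\cL$. Fix $M_1,M_2,M_3\in[e^{-T}M/2,M/2]$.

\begin{definition}\label{def.4.1}
A triple $a=(a_1,a_2,a_3)$ is \textit{admissible} if $a_i=p_iw_i\le N^9$ and the following conditions hold:
\begin{itemize}
\item[(A1)] $p_i$ is a prime, $p_i>N^6$ and $p_i\equiv i\bmod5$.
\item[(A2)] $w_i\le N$, and $w_1w_2w_3$ is squarefree and $z$-rough.
\item[(A3)] There is an integer $t$ such that $2^t<a_i\sqrt{M_i}\le2^{t+1/2}$ for all $i$.
\end{itemize}
Then $q_a=a_1a_2a_3$ is squarefree. We denote by $B_a$ the set of $\vecm\in\ZZ^3$ which satisfy \eqref{eq.cong} and $(m_jm_l,a_i)=1$ for all $i$.
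\end{definition}

If $\vecm\in B_a$ and $M_i<m_i\le2M_i$, then all $a_i\sqrt{m_i}$ lie in $(2^t,2^{t+1}]$, so Lemma \ref{lem.4.1} applies. We write $\PP$ for the density of a periodic subset of $\ZZ^3$. Thus $\PP(B_a)=f(q_a)$, where $f(q)=\varphi(q)/q^2$.

\begin{lemma}\label{lem.4.2}
There is a set $\cA$ of admissible triples such that $\mu=\sum_{a\in\cA}\PP(B_a)$ satisfies $T\le\mu\le T+1$.
\end{lemma}
\begin{proof}
Consider the triples $(w_1,w_2,w_3)$ whose product is squarefree and composed of primes in $(z,N^{1/10}]$, with weight $f(w_1w_2w_3)$. The total weight is $\prod(1+3f(p))\asymp(\log N/\log z)^3$. The weighted mean of $\log(w_1w_2w_3)$ is at most $3\sum(\log p)/p\le\frac12\log N$. Hence at least half of the weight satisfies (A2).

There are $\gg\log N$ integers $t$ with $N^7\le2^t/\sqrt M\le N^8$. Given such a $t$ and $w_i$, condition (A3) confines $p_i$ to an interval $(y,\sqrt2y]$, on which $p_i>N^6$ and $p_iw_i\le N^9$. The sum of $f(p_i)$ over the primes $p_i\equiv i\bmod5$ in this interval is $\gg1/\log N$.

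So the sum of $\PP(B_a)$ over all admissible $a$ is $\gg\log N/(\log z)^3=T\log T$. As each term is at most $1$, a suitable subset exists.
\end{proof}

\begin{lemma}\label{lem.4.3}
Let $Q\le M$ be squarefree and $z$-rough, and let $u$ be a residue class of $\ZZ^3$ modulo $Q$.
\begin{itemize}
\item[(1)] The sum of $\PP(B_a\mid u)$ over the $a\in\cA$ with $(q_a,Q)>1$ and $p_1p_2p_3\nmid Q$ is at most $\eta$.
\item[(2)] Given primes $p_1,p_2,p_3$ dividing $Q$, at most one $a\in\cA$ with these primes has $\PP(B_a\mid u)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Write $a_i=g_ic_i$ with $g_i=(a_i,Q)$. Then $\PP(B_a\mid u)\le1/(c_1c_2c_3)$. Fix $(g_1,g_2,g_3)$, and let $G=g_i$ be the largest entry.

We claim that $p_j\nmid Q$ for some $j\ne i$. Otherwise $p_i\nmid Q$, and then $g_i\le N<g_j$, a contradiction. For this $j$ we have $c_j>N^6\ge G^{1/2}$.

If $\PP(B_a\mid u)>0$, then $u_j,u_l$ are units modulo $G$ and $a_j^2u_j\equiv a_l^2u_l\bmod G$. Given $c_l$, this confines $c_j$ to at most $2^{\omega(G)}\le G^{1/4}$ classes modulo $G$. The sum of $1/c_j$ over one class is $O(G^{-1/2}\cL)$. Hence the contribution of $(g_1,g_2,g_3)$ is
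\[
\ll\cL^3G^{-1/4}\le\cL^3(g_1g_2g_3)^{-1/12}.
\]
The total is $\ll\cL^3\bigl(\prod_{p\mid Q}(1+3p^{-1/12})-1\bigr)\ll\cL^4z^{-1/12}$, which proves (1).

(2) Let $(p_iw_i)$ and $(p_iw_i')$ be two such triples. The conditions modulo $p_1$ give $(w_2w_3')^2\equiv(w_2'w_3)^2\bmod p_1$. Both sides are less than $p_1$, so $w_2/w_3=w_2'/w_3'$. These fractions are reduced, whence $w_2=w_2'$ and $w_3=w_3'$. In the same way, the conditions modulo $p_2$ give $w_1=w_1'$.
\end{proof}

\begin{proposition}\label{prop.4.1}
Let $S_r$ be the sum of $\PP(B_{a^{(1)}}\cap\dots\cap B_{a^{(r)}})$ over the ordered $r$-tuples of distinct elements of $\cA$. For $r\le10T$, we have $|S_r-\mu^r|\le e^{-2T}$.
\end{proposition}
\begin{proof}
We may assume that $r\ge2$. A tuple with pairwise coprime moduli contributes equally to $S_r$ and to the expansion of $\mu^r$. For fixed $a$,
\[
\sum_{(q_{a'},q_a)>1}\PP(B_{a'})\le\sum_{p\mid q_a}\frac3p(1+9\log N)^3\le\eta .
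\]
Hence the other tuples contribute at most $r^2\mu^{r-1}\eta$ to $\mu^r$.

To bound their contribution to $S_r$, choose two positions whose moduli have a common factor, and sum over these first. Apply Lemma \ref{lem.4.3} with $Q=q_a$ and $u\subset B_a$. If the three large primes of $a'\ne a$ all divide $q_a$, they are those of $a$, and $\PP(B_{a'}\mid u)=0$ by (2). So the sum of $\PP(B_a\cap B_{a'})$ over such pairs is at most $\mu\eta$.

Now add the remaining elements one at a time. Let $Q\le N^{27r}\le M$ be the least common multiple of the moduli already chosen, and condition on a class $u$ modulo $Q$. The $a$ with $(q_a,Q)=1$ contribute at most $\mu$ to $\sum_a\PP(B_a\mid u)$. By Lemma \ref{lem.4.3}, the others contribute at most $\eta+r^3$. Therefore
\[
|S_r-\mu^r|\le2r^2\eta(\mu+1+r^3)^{r-1}\le\eta\exp(O(T\log T))\le e^{-2T}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th.4.1}]
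Let $X(\vecm)$ be the number of $a\in\cA$ with $\vecm\in B_a$, and put
\[
F=\sum_{r=0}^{10T}(-1)^r\binom Xr .
\]
Then $F=1$ if $X=0$, and $F=\binom{X-1}{10T}\ge0$ otherwise. By Proposition \ref{prop.4.1}, the mean of $F$ over $\ZZ^3$ is
\[
\sum_{r=0}^{10T}\frac{(-1)^rS_r}{r!}\le e^{-\mu}+\frac{\mu^{10T}}{(10T)!}+O(e^{-2T})\ll e^{-T}.
\]
The function $F$ is a signed sum of $N^{O(T)}$ indicator functions, each of period $N^{O(T)}$. So its mean over the box $\prod(M_i,2M_i]$ differs from the above by at most $M^{-1+o(1)}$. Thus Lemma \ref{lem.4.1} applies to all but a proportion $O(e^{-T})$ of the box.

Disjoint dyadic boxes of this kind cover all but $O(e^{-T}M^3)$ points of $[1,M]^3$. This proves the first assertion, and the second follows from Proposition \ref{prop.1.1}.
\end{proof}

\section{Four or more modular correspondences}

In this section we fix $k\ge4$, and put
\[
\theta=\frac2{k-1},\qquad\kappa=2^{\theta-1},\qquad\delta_k=k(1-\kappa).
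\]

\begin{theorem}\label{th.5.1}
We have $\pi_k(M)=\cL^{-\delta_k+o(1)}$.
\end{theorem}

We use the Siegel-Walfisz theorem for ideal classes \cite{Gol,Bl}. It states that, for fixed $B$, uniformly for $D\le(\log x)^B$ and $C\in\Cl$,
\begin{equation}\label{eq.sw}
\#\{\mathfrak p\in C\mid\Nm\mathfrak p\le x\}=\frac{\mathrm{li}(x)}h+O_B\Bigl(\frac x{(\log x)^B}\Bigr).
\end{equation}
Fix a small $\vep>0$ and put $x_0=\exp(\cL^\vep)$. For $x\ge x_0$ and $D\le\cL^{4k}$, the relative error in \eqref{eq.sw} is $O(\cL^{-10})$.

\begin{lemma}\label{lem.5.1}
Let $D\le\cL^{4k}$ and $C\in\Cl$. Put
\[
R_C=\sum_{\fa\in C,\ \Nm\fa\le M}\kappa^{\omega(\Nm\fa)},\qquad
U=\sum_{m\le M,\ m\text{ an ideal norm}}2^{\theta\omega(m)}.
\]
Then $R_C\ll MD^{-1/2}\cL^{\kappa-1+O(\vep)}$ and $U\ll M\cL^{\kappa-1+O(\vep)}$.
\end{lemma}
\begin{proof}
By \eqref{eq.sw} for $p>x_0$ and the trivial bound for $p\le x_0$,
\begin{equation}\label{eq.primes}
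\sum_{p\le M}\frac{1+\chi_D(p)}p\le(1+\vep)\log\cL+O(1).
\end{equation}
A multiplicative function $g\ge0$ with $g(p^r)\le2$ satisfies $\sum_{m\le M}g(m)\ll M\cL^{-1}\exp\sum_{p\le M}g(p)/p$ (cf. \cite[Theorem 01]{HT}). For the summand of $U$ we have $g(p)=\kappa(1+\chi_D(p))$ if $p\nmid D$, and $\sum_{p\mid D}1/p=o(\log\cL)$. This gives the bound for $U$.

In $R_C$, the ideals of norm at most $\sqrt M$ contribute $O(\sqrt M)$. For the others we use $\cL/2\le\log\Nm\fa=\sum_{\fd\mid\fa}\Lambda(\fd)$, where $\Lambda$ is the von Mangoldt function of $K$. Since $\kappa<1$,
\[
R_C\ll\sqrt M+\frac1\cL\sum_{\fb\fd\in C,\ \Nm(\fb\fd)\le M}\kappa^{\omega(\Nm\fb)}\Lambda(\fd).
\]
By \eqref{eq.count}, the terms with $\Nm\fd\le x_0$ contribute $O(MD^{-1/2}\cL^\vep)$ to the sum. In the remaining terms we sum over $\fd$ first. By \eqref{eq.sw} and \eqref{eq.primes}, they contribute
\[
\ll\frac Mh\sum_{\Nm\fb\le M}\frac{\kappa^{\omega(\Nm\fb)}}{\Nm\fb}\ll\frac Mh\cL^{\kappa+\vep}.
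\]
The assertion now follows from \eqref{eq.h}.
\end{proof}

\begin{lemma}\label{lem.5.2}
Let $G$ be an abelian group of odd order $h\ge2^w$, and let $g_{ij}$ $(1\le i\le k,\ 1\le j\le w)$ be independent uniform elements of $G$. Put $E=2^{kw}h^{1-k}$. With probability at least $E/(4^k+E)$, there are signs $\sigma_{ij}$ for which the $k$ sums $\sum_j\sigma_{ij}g_{ij}$ are equal.
\end{lemma}
\begin{proof}
Let $Z$ be the number of such arrays $\sigma$. Its mean is $E$. For two arrays $\sigma,\sigma'$, let $I$ be the set of rows $i$ with $\sigma'_i\ne\pm\sigma_i$. As $h$ is odd, the $k$ sums for $\sigma$ and the sums for $\sigma'$ in the rows of $I$ are independent and uniform.

The pairs with $\#I=k$ contribute at most $E^2$ to the mean of $Z^2$. For any other $I$, there are at most $2^{kw+k+w\#I}$ pairs. Each succeeds with probability at most $h^{1-k-\#I}$, because a row outside $I$ determines the common value for $\sigma'$. Hence the mean of $Z^2$ is at most $E^2+4^kE$, and we apply the Cauchy-Schwarz inequality.
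\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th.5.1}]
(1) We prove the upper bound. A binary form is a multiple $dQ$ of a primitive form $Q$, which belongs to an invertible ideal of a quadratic order. On extending this ideal to the maximal order, the values of $Q$ become norms of ideals in one class. Since $\sum d^{-k}$ converges, by Proposition \ref{prop.1.1} it suffices to bound the number of tuples in $[1,M]^k$ consisting of norms of ideals in one class of some field.

If the reduced form $(a,b,c)$ of the class has $c>M$, then every $m_i$ is $a$ times a square. There are $O(M^{k/2})$ such tuples. By \eqref{eq.count}, the other classes with $D>\cL^{4k}$ give
\[
\ll\sum_{D>\cL^{4k}}h(M/\sqrt D)^k\ll M^k\cL^{-k}
\]
tuples. Both bounds are acceptable.

For $D\le\cL^{4k}$, let $\mathcal U_D$ be the set of tuples arising from $D$, and put $\omega(\vecm)=\sum\omega(m_i)$. Since $\kappa^\theta2^{\theta(1-\theta)}=1$, H\"older's inequality and Lemma \ref{lem.5.1} give
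\begin{align*}
\#\mathcal U_D&\le\Bigl(\sum_{\vecm\in\mathcal U_D}\kappa^{\omega(\vecm)}\Bigr)^\theta\Bigl(\sum_{\vecm\in\mathcal U_D}2^{\theta\omega(\vecm)}\Bigr)^{1-\theta}\\
&\le\Bigl(\sum_CR_C^k\Bigr)^\theta U^{k(1-\theta)}\ll(hD^{-k/2})^\theta M^k\cL^{-\delta_k+O(\vep)}.
\end{align*}
By the choice of $\theta$, we have $(hD^{-k/2})^\theta\ll(\log D)/D$. Summing over $D$ proves the upper bound.

(2) We prove the lower bound. Put
\[
w=[\kappa\log\cL],\qquad x_1=M^{1/(2w)},\qquad H=\sum_{x_0<p\le x_1}\frac1p=(1-\vep+o(1))\log\cL .
\]
Choose $p_1,\dots,p_{w-1}\in(x_0,x_1]$ independently, taking $p$ with probability $1/(pH)$. Put $Y=M/(p_1\cdots p_{w-1})\ge\sqrt M$, and choose $p_w$ uniformly among the primes in $(Y/2,Y]$. Then $m=p_1\cdots p_w\le M$, and $p_w$ is its largest prime factor. By Stirling's formula, each value of $m$ has probability
\begin{equation}\label{eq.atom}
\ll(w-1)!\,H^{1-w}\cL/M\ll M^{-1}\cL^{1-\kappa+\kappa\log\kappa+O(\vep)}.
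\end{equation}
Choose $m_1,\dots,m_k$ independently in this way.

Put $X=2^{\theta kw}$, and let $\ell\equiv3\bmod4$ be a prime in $(X,2X]$. Let $F_\ell$ be the event that all $kw$ chosen primes split in $\QQ(\sqrt{-\ell})$ and that the $m_i$ are norms of ideals in one class. For each chosen prime which splits, select one of the two prime ideals above it at random. By \eqref{eq.sw}, given all earlier choices, the next prime splits and its ideal lies in a prescribed class with probability $(1+O(\cL^{-2}))/(2h)$.

Conjugating a prime ideal inverts its class. By \eqref{eq.h}, we have $h\ge2^w$ and $2^{kw}h^{1-k}=\cL^{o(1)}$. Hence Lemma \ref{lem.5.2} shows that $F_\ell$ has probability $\gg2^{-kw}\cL^{-\vep}$. For $\ell\ne\ell'$, the usual Siegel-Walfisz theorem shows that $F_\ell\cap F_{\ell'}$ has probability $O(4^{-kw})$.

There are $\asymp X/\log X$ primes $\ell$, and
\[
X2^{-kw}=\kappa^{kw}\asymp\cL^{k\kappa\log\kappa}=o(\cL^{-\vep})
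\]
for small $\vep$. By inclusion-exclusion, some $F_\ell$ occurs with probability $\gg\cL^{k\kappa\log\kappa-2\vep}$. Dividing by the $k$-th power of \eqref{eq.atom}, we find $\gg M^k\cL^{-\delta_k-O(\vep)}$ solvable tuples. This completes the proof.
\end{proof}

\begin{corollary}\label{cor.5.1}
For almost all $(m_1,\dots,m_k)$, the least rank of a form representing all the $m_i$ is $2$ if $k=2,3$, and $3$ if $k\ge4$.
\end{corollary}
\begin{proof}
Rank one forces $m_1m_2$ to be a square. In view of Theorems \ref{th.4.1} and \ref{th.5.1}, it remains to show that rank three almost always suffices. For a prime $p\equiv7\bmod8$, consider
\[
x^2+xy+\tfrac{p+1}4y^2+z^2 .
\]
It contains a hyperbolic plane over $\ZZ_\ell$ for $\ell\ne p$, and represents all units of $\ZZ_p$. So it locally represents every positive integer prime to $p$. By \cite{CPRT}, the integers which a ternary form represents locally but not globally have density zero. We let $p\to\infty$.
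\end{proof}

\end{document}
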